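# The Exact Complexity of Distributed Synthesis under Message Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message adversary describes which messages may be delivered in each round of a synchronous system. For two processes that exchange their full views, the adversaries with a decidable LTL synthesis problem are known, both with acknowledgements (Bérard et al., 2022) and for the lossy link without them (Bollig et al., 2026). The complexity of the decidable cases was left open. We determine it for each such adversary. Synthesis is 3EXPTIME-complete if one process can go without incoming messages for arbitrarily long, and 2EXPTIME-complete otherwise.

This follows from a theorem for any number of processes. For every ω-regular adversary that is *layered*, synthesis is $(d+1)$-EXPTIME-complete. Here $d$ is the length of the longest chain of groups of processes that can be cut off simultaneously for arbitrarily many rounds.

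## 1 Introduction

Distributed synthesis asks for one program per process such that the programs together satisfy a temporal specification. Pnueli and Rosner [14] showed that the problem is undecidable for two processes that do not communicate, and decidable for pipelines. Their networks are static. In distributed computing, one usually lets a *message adversary* choose a new communication graph in every round, and lets every message carry all that its sender knows.

Two papers study synthesis in this model, both for two processes.

- Bérard, Bollig, Bouyer, Függer, and Sznajder [1] assume that deliveries are acknowledged. They characterize the decidable cases and give a procedure that runs in fourfold exponential time. They ask for the precise complexity and for an extension to more processes.
- Bollig, Bouyer-Decitre, Függer, Ghosh, Nowak, and Sznajder [5] drop the acknowledgements. They characterize the decidable cases when some message is delivered in every round. They note a 2EXPTIME lower bound and leave the exact complexity open.

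**Challenges.** A single message can reveal an unbounded history. The order of who knows more changes over time, and the processes may be unsure about it. Moreover, eliminating the processes one by one costs an exponential per process, even when the network never separates them all at once.

**Contributions.**

- We give the exact complexity for every decidable adversary of [1] and [5].
- We prove a $(d+1)$-EXPTIME upper bound for layered adversaries of depth $d$, for any number of processes.
- We prove that the bound is tight for *every* adversary of depth $d$, already for binary inputs and outputs.

Section 4 states the results. Sections 5 and 6 prove the upper and lower bounds, and Section 7 applies them.

## 2 Related Work

The closest works are [1, 5]. The procedure of [5] uses repeated consensus to recover a delayed information hierarchy, shrinks the components of the view complex, and applies Rabin's theorem. Our layerings are an $n$-process form of their delayed hierarchy. Like them, we preserve the parity condition by keeping representatives of least ordinal rank, an argument of Berwanger, Mathew, and Ramanujam [4].

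Eliminating the best informed player by determinization is the standard method for static hierarchies [9, 10, 14]. Berwanger, Mathew, and van den Bogaard [3] treat changing hierarchies by sorting the players according to their information, but their players receive only a bounded observation per round. Berwanger, Doyen, and Soullard [2] allow unbounded messages and obtain tight bounds, for one active player and a winning condition visible to that player. Letting a player prescribe outputs as a function of recent private data is the common-information approach of [11].

Our lower bound uses nested counters checked by hidden tests, following Peterson and Reif [12] and Pnueli and Rosner [14]. We arrange the construction so that it needs no communication, and only a finite period of isolation.

## 3 Preliminaries

Notation: $[k]=\{1,\dots,k\}$, $\exp_0(x)=x$, and $\exp_{j+1}(x)=2^{\exp_j(x)}$. A sequence of priorities is *even* if the least priority that occurs infinitely often is even. A node of a forest counts as its own ancestor.

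**Networks.** Fix processes $P=[n]$. Process $p$ has finite input and output alphabets $X_p$ and $Y_p$, each with at least two letters. A *graph* $\gamma$ gives, for every $p$, the set $\mathrm{In}_p(\gamma)\ni p$ of processes that $p$ hears. Fix a set $\Gamma$ of graphs.

An *adversary* is a nonempty set $A\subseteq\Gamma^\omega$. A *factor* is a finite word that occurs contiguously in some word of $A$.

**Views.** A *history* is a word over $\Sigma=\Gamma\times\prod_pX_p$. The view of $p$ is defined by $V_p(\varepsilon)=p$ and

$$V_p\big(h\,(\gamma,x)\big)=\Big(p,\ \mathrm{info}_p(\gamma),\ \big(x_q,V_q(h)\big)_{q\in \mathrm{In}_p(\gamma)}\Big).$$

*With acknowledgements*, $\mathrm{info}_p(\gamma)=\gamma$. *Without acknowledgements*, $\mathrm{info}_p(\gamma)=\mathrm{In}_p(\gamma)$. Our statements hold for both variants unless we say otherwise. We write $V_S=(V_p)_{p\in S}$. For $w\in\Gamma^*$, the input-free views $v_p(w)$ and $v_S(w)$ are defined in the same way.

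The *carrier* of $S\subseteq P$ consists of the processes whose initial views reach $S$:

$$\mathrm{car}(S,\varepsilon)=S,\qquad \mathrm{car}(S,w\gamma)=\mathrm{car}\Big(\bigcup_{p\in S}\mathrm{In}_p(\gamma),\,w\Big).$$

For histories, we ignore the inputs. The carrier contains $S$, distributes over unions, and is determined by $v_S(w)$. Also, $\mathrm{car}(S,uw)=\mathrm{car}(\mathrm{car}(S,w),u)$.

The joint view $V_P(h)$ determines $h$. For $|u|=|u'|$, $|w|=|w'|$, and $T=\mathrm{car}(S,w)$, induction on $|w|$ gives

$$V_S(uw)=V_S(u'w')\iff V_S(w)=V_S(w')\ \text{ and }\ V_T(u)=V_T(u').\tag{1}$$

The same holds for input-free views.

**Synthesis.** An *algorithm* is a tuple of functions $f_p$ from views of $p$ to $Y_p$. In the last round of a history $h$, process $p$ outputs $f_p(V_p(h))$. An LTL formula may refer to the graph, the inputs, and the outputs of each round. An algorithm *realizes* $\varphi$ if $\varphi$ holds on every execution whose graph sequence is in $A$. For fixed $A$, the problem $\mathrm{Synth}(A)$ asks whether a given $\varphi$ is realizable.

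## 4 New Complexity Results

A set $S\subseteq P$ is *closed* under $\gamma$ if $\mathrm{In}_p(\gamma)\subseteq S$ for all $p\in S$.

**Definition (Depth).** The *depth* of $A$ is the largest $d$ for which there is a chain $\emptyset\ne S_1\subsetneq\dots\subsetneq S_d=P$ with the following property: there are arbitrarily long factors in which every $S_i$ is closed under every letter.

**Definition (Layering).** A *layering* of length $L\ge1$ consists of:

- a finite rooted forest whose nodes $\mu$ have nonempty labels $S(\mu)\subseteq P$ that grow strictly from parent to child;
- a map $\nu$ from input-free views to nodes such that, for every factor $w$ of length $L$, the nodes $\nu(v_p(w))$, $p\in P$, lie on one branch, and $S(\nu(v_p(w)))=\mathrm{car}(\{p\},w)$.

Its *height* is the largest number of nodes on a branch. An adversary is *layered* if it has a layering.

Intuitively, any $L$ rounds let the processes place themselves on a common chain, ordered by whom they have heard from.

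**Theorem 1 (Upper bound).** If $A$ is ω-regular, layered, and of depth $d$, then $\mathrm{Synth}(A)$ is in $(d+1)$-EXPTIME.

**Theorem 2 (Tightness).** For every adversary $A$ of depth $d$, $\mathrm{Synth}(A)$ is $(d+1)$-EXPTIME-hard.

For two processes, consider the two settings from the literature:

- **(Ack)** acknowledgements and all four graphs [1];
- **(LL)** no acknowledgements and $\Gamma=\{\rightarrow,\leftrightarrow,\leftarrow\}$ [5].

**Theorem 3 (Two processes).** In either setting, let $A$ be ω-regular with $\mathrm{Synth}(A)$ decidable. Then $\mathrm{Synth}(A)$ has the complexity in the table.

| Consecutive rounds in which one process receives nothing | Complexity |
|---|---|
| bounded, for both processes | 2EXPTIME-complete |
| unbounded, for some process | 3EXPTIME-complete |

If a deterministic parity automaton for such an $A$ is part of the input, the problem is 3EXPTIME-complete.

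A graph is *unilateral* if, of any two processes, one has a directed path to the other.

**Theorem 4 (Many processes).** Assume acknowledgements, and let $A=\Gamma^\omega$. If all graphs of $\Gamma$ are unilateral, then $\mathrm{Synth}(A)$ is $(d+1)$-EXPTIME-complete, where $d$ is the largest number of strongly connected components of a graph in $\Gamma$. Otherwise it is undecidable.

## 5 Proof of the Upper Bound

The proof has four steps. Step A reduces the height of the layering to the depth. Step B turns synthesis into a game of $n$ players with nested information. Step C removes one player. Step D shows that the $n-1$ removals together cost only $d-1$ exponentials.

For a factor $w$ of length $L$, let $\lambda(w)$ be the deepest of the nodes $\nu(v_p(w))$. Its label contains every $p$, so it is a leaf with label $P$. We always delete the nodes that are not ancestors of any $\lambda(w)$.

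### Step A: Reducing the height

**Lemma 5 (Height).** A layered adversary of depth $d$ has a layering of height at most $d$.

*Proof.* There are finitely many chains of sets. Hence there is $T\ge1$ such that no factor of length $T$ keeps a chain of more than $d$ nonempty sets closed. Take a layering of length $L$, and consider the factors $uw$ with $|u|=n^2T$ and $|w|=L$.

The new forest has the nodes $(\mu,v_{S(\mu)}(u))$, where $\mu$ is an ancestor of $\lambda(w)$. The parent of such a node is obtained by passing to the parent of $\mu$ and restricting the tuple of views. The label of the node is $\mathrm{car}(S(\mu),u)$.

We map $v_p(uw)$ to the node with $\mu=\nu(v_p(w))$. By (1), this is well defined. The label of this node is $\mathrm{car}(\{p\},uw)$, and the nodes of one factor lie on one branch. Labels grow weakly along branches. Contracting the edges whose ends have equal labels therefore gives a layering.

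A maximal branch with $k$ nodes yields a factor $u$ and sets $S_1\subsetneq\dots\subsetneq S_k=P$ whose carriers $\mathrm{car}(S_i,u)$ are distinct. Then the sets $\mathrm{car}(S_i,u')$ are distinct for every suffix $u'$ of $u$. As $u'$ gets longer, these sets grow, and they change fewer than $n^2$ times in total. So $u$ has $T$ consecutive letters at which none of them changes. All $k$ sets are closed under these letters, and hence $k\le d$. ∎

### Step B: From synthesis to games

**Games.** A *game with $k$ players* has a finite set $E$ of moves. For each $i\in[k]$, it has an equivalence $\sim_i$ on $E$, with classes $[e]_i$, and a map $m_i:E\to\{i,\dots,k\}$. Each move also has a set $\mathrm{Br}(e)\subseteq[k-1]$. We require:

- **(G1)** $\sim_k$ is equality, $\sim_{i+1}$ refines $\sim_i$, and $m_i\le m_{i+1}$.
- **(G2)** If $e\sim_ie'$, then $m_i(e)=m_i(e')$ and $\mathrm{Br}(e)\cap[i]=\mathrm{Br}(e')\cap[i]$.
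- **(G3)** If $i<k$ and $i\notin \mathrm{Br}(e)$, then $m_i(e)=m_{i+1}(e)$ and $[e]_i=[e]_{i+1}$.

Define equivalences on move sequences of equal length by $\varepsilon\approx_i\varepsilon$ and

$$he\approx_ih'e'\iff e\sim_ie'\ \text{ and }\ h\approx_{m_i(e)}h'.$$

Thus player $i$ observes $[e]_i$ and learns all that player $m_i(e)$ knew before the move. For $i\notin\mathrm{Br}(e)$, players $i$ and $i+1$ know the same after the move. By induction, $\approx_{i+1}$ refines $\approx_i$, and $\approx_k$ is equality.

The game also has a finite set $Q$ of states, an initial state $q_0$, and priorities $\Omega:Q\to\mathbb N$. At state $q$, the players choose a profile $a\in A_1\times\dots\times A_{k-1}\times A_k(q)$ from nonempty finite action sets. The opponent chooses a move $e$ from a set $E(q)\subseteq E$ of enabled moves. The next state is $\delta(q,a,e)$.

A *strategy* is a tree $H\subseteq E^*$ whose nodes carry a state $\mathrm{st}(h)$ and a profile $\mathrm{act}(h)$ available at that state, such that:

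- $\mathrm{st}(\varepsilon)=q_0$;
- the children of $h$ are the words $he$ with $e\in E(\mathrm{st}(h))$, and $\mathrm{st}(he)=\delta(\mathrm{st}(h),\mathrm{act}(h),e)$;
- $h\approx_ih'$ implies $\mathrm{act}_i(h)=\mathrm{act}_i(h')$.

It is *winning* if the priorities along every infinite branch form an even sequence. A game with one player is an ordinary parity game.

**Lemma 6 (Reduction).** Suppose we are given $\varphi$, a parity automaton for $A$ with $s$ states, and a layering of length $L$ and height at most $d$. For some $\ell=2^{(|\varphi|+s+L)^{O(1)}}$, we can build in time $2^{\ell^{O(1)}}$ a game with $n$ players such that:

1. it has a winning strategy iff $\varphi$ is realizable;
2. $|\mathrm{Br}(e)|\le d-1$ for all moves $e$;
3. its priorities, and the lengths of the encodings of its states, moves, and actions, are at most $\ell$.

*Proof.* A *block* is a history of length $L$ whose graph sequence is a factor. We add a dummy block $B_0=\star$, for which $V_S(\star)$ is a fresh constant and $\mathrm{car}(S,\star)=P$. For a leaf $\lambda$, let $\lambda[i]$ be its ancestor closest to the root whose label has at least $i$ elements.

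**Moves.** A move is a pair $e=(B,\lambda)$, where $B$ is a block or $\star$, and $\lambda$ is a leaf. Put $T=S(\lambda[i])$. Two moves are $\sim_i$-equivalent if they give the same pair $(\lambda[i],V_T(B))$. Further,

$$m_i(e)=|\mathrm{car}(T,B)|,\qquad \mathrm{Br}(e)=\{i<n : |S(\lambda[i])|=i\}.$$

Conditions (G1) and (G2) hold because $\lambda[i]$ determines its ancestors, views determine carriers, and $V_P(B)$ determines $B$. If $i<n$ and $i\notin\mathrm{Br}(e)$, then $\lambda[i]=\lambda[i+1]$, which gives (G3). The size of $\mathrm{Br}(e)$ is the number of proper ancestors of $\lambda$, which gives item 2.

**Information.** Encode a block sequence $\beta=B_1\cdots B_j$ as

$$\mathrm{code}(\beta)=(B_0,\lambda(B_1))\,(B_1,\lambda(B_2))\cdots(B_{j-1},\lambda(B_j)).$$

Let $\beta'=B'_1\cdots B'_j$, let $S\ne\emptyset$, and let $m=|\mathrm{car}(S,B_j)|$. We claim that

$$V_S(\beta)=V_S(\beta')\iff V_S(B_j)=V_S(B'_j)\ \text{ and }\ \mathrm{code}(\beta)\approx_m\mathrm{code}(\beta').\tag{2}$$

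For $j=0$ this is trivial. Let $j\ge1$. Both sides imply $V_S(B_j)=V_S(B_j')$, so assume this equality.

The carriers of single processes in $B_j$ are nested. Hence $T=\mathrm{car}(S,B_j)$ is the carrier of one process $p\in S$. The node that $\nu$ assigns to the input-free view of $p$ has label $T$, and it equals both $\lambda(B_j)[m]$ and $\lambda(B'_j)[m]$.

Therefore $\mathrm{code}(\beta)\approx_m\mathrm{code}(\beta')$ says two things: $V_T(B_{j-1})=V_T(B'_{j-1})$, and the codes of the first $j-1$ blocks are equivalent for player $|\mathrm{car}(T,B_{j-1})|$. By induction, this means $V_T(B_1\cdots B_{j-1})=V_T(B'_1\cdots B'_{j-1})$. Now (1) gives (2).

**Actions.** Consider a history $\beta u$, where $u$ is a nonempty prefix of a block. For a process $p$, let $S=\mathrm{car}(\{p\},u)$. The *query* of $p$ is $z=(V_p(u),V_S(B_j))$. Its *owner* is $o(z)=|\mathrm{car}(S,B_j)|$, which depends only on $z$. By (1) and (2),

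$$V_p(\beta u)=V_p(\beta'u')\iff \text{both give the same query } z \text{ and } \mathrm{code}(\beta)\approx_{o(z)}\mathrm{code}(\beta').\tag{3}$$

An action of player $i$ assigns, to each query with owner $i$, an output of the querying process. All moves are always enabled. A strategy defines an algorithm by

$$f_p(V_p(\beta u))=\mathrm{act}_{o(z)}(\mathrm{code}(\beta))(z).$$

This is well defined by (3). Conversely, given $f$, set $\mathrm{act}_i(h)(z)=f_p(V_p(\beta u))$ for any $\beta u$ with query $z$ and $\mathrm{code}(\beta)\approx_ih$. If there is no such history, use a fixed output. By (3), this is well defined and gives back $f$ on all histories allowed by $A$.

**Winning condition.** A play $a_0e_1a_1e_2\cdots$ is losing if both of the following hold:

- its moves encode a sequence $B_1B_2\cdots$ whose graph sequence is in $A$;
- the execution that takes its outputs in $B_{j+1}$ from $a_j$ violates $\varphi$.

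A Büchi automaton with $2^{(|\varphi|+s+L)^{O(1)}}$ states recognizes the losing plays. On reading $a_j$ and $(B,\lambda)$, it checks that $B$ is the block it guessed last (initially $\star$). It then guesses $B_{j+1}$ with $\lambda(B_{j+1})=\lambda$, computes the outputs, and simulates $L$ steps of a Büchi automaton for $A\wedge\neg\varphi$ [16].

We determinize and complement this automaton [13, 15]. The result supplies $Q$, $q_0$, $\delta$, and $\Omega$, and item 1 follows. There are exponentially many queries, so item 3 holds. ∎

### Step C: Removing the best informed player

The second best informed player will track all states that the best informed one may be in. We need a tracker whose size depends only on the states *currently* tracked.

A *thread* of a sequence $D_0D_1\cdots$ of relations on $Q$ is a finite or infinite sequence $q_0q_1\cdots$ that starts in the initial state and has $(q_j,q_{j+1})\in D_j$.

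**Lemma 7 (Monitor).** There is a deterministic parity automaton that accepts $D_0D_1\cdots$ iff all infinite threads have even priority sequences. Its state $t$ after $D_0\cdots D_{j-1}$ determines the set $R(t)$ of the states $q_j$ on threads. Let $N=\sum_{q\in R(t)}(\Omega(q)+1)$. Then $t$ is encoded by the list $R(t)$ and polynomially in $N$ many further bits, and its priority is at most $2N+2$. Successors are computable in polynomial time.

*Proof.* A Büchi automaton guesses an odd thread. Its states are the pairs $(q,c)$ where $c=0$, or $c$ is odd and $c\le\Omega(q)$. It starts in $(q_0,0)$. On $D$, it moves from $(q,c)$ to $(q',c')$ if $(q,q')\in D$ and $c\in\{0,c'\}$. A state is accepting if $c$ is odd and equals $\Omega(q)$. At most $N$ states are reachable on the given prefix.

Safra's construction [15] maintains a tree labelled by sets of currently reachable states. The root is labelled by all of them, and the tree has at most $N$ nodes. In each step, nodes may be created, deleted, or marked. The Büchi automaton accepts iff some node is never deleted and is marked infinitely often.

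Following Piterman [13], we number the nodes $1,2,\dots$ from oldest to youngest. After a step, let $x$ be the least number such that node $x$ of the new tree is absent or is not node $x$ of the old tree. Let $y$ be the least number of a marked node, or $\infty$ if there is none. We store the priority $\min(2x,2y+1)\le 2N+2$ in the state.

A node that is never deleted eventually keeps a fixed number, and from then on $x$ exceeds that number. Conversely, if eventually $x>y_0$ always holds, then the node numbered $y_0$ is from then on never deleted. So the least recurring priority is odd exactly when the Büchi automaton accepts. ∎

**The construction.** Let $G$ have $k+1$ players. We define a game $G'$ with $k$ players.

Its moves are the pairs $([e]_k,r)$, where $r=\bot$ if $m_k(e)=k$, and $r\in Q$ if $m_k(e)=k+1$. Intuitively, whoever learned the whole history in $G$ now learns only its last state $r$. For $i\le k$, put

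$$m_i'([e]_k,r)=\min(m_i(e),k),\qquad \mathrm{Br}'([e]_k,r)=\mathrm{Br}(e)\cap[k-1],$$

$$([e]_k,r)\sim'_i([e']_k,r')\iff e\sim_ie'\ \text{ and }\ \big(m_i(e)\le k\ \text{ or }\ r=r'\big).$$

These definitions do not depend on the choice of $e$ in its class, and (G1)–(G3) carry over.

The states and priorities of $G'$ are those of the monitor. Players $i<k$ keep their actions. At state $t$, player $k$ chooses $a_k\in A_k$, together with an action $\sigma(q)\in A_{k+1}(q)$ for each $q\in R(t)$. On the move $(C,r)$, the monitor reads

$$D=\Big\{\big(q,\ \delta(q,(a_1,\dots,a_k,\sigma(q)),e)\big)\ :\ q\in R(t),\ r\in\{\bot,q\},\ e\in C\cap E(q)\Big\}.$$

The move is enabled if $D\neq\emptyset$. This condition does not depend on the actions.

**Lemma 8 (Removal).** $G$ has a winning strategy iff $G'$ has one.

*Proof.* We use $h$ for nodes of strategies in $G$, and $g$ for nodes of strategies in $G'$.

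**Direction ⇐.** We build a strategy in $G$ together with a map $h\mapsto h^\circ$ into the winning strategy of $G'$. The map satisfies $\mathrm{st}(h)\in R(\mathrm{st}(h^\circ))$. Put $\varepsilon^\circ=\varepsilon$. If the profile at $h^\circ$ is $(a_1,\dots,a_{k-1},(a_k,\sigma))$, play $(a_1,\dots,a_k,\sigma(\mathrm{st}(h)))$ at $h$.

For an enabled move $e$, put $(he)^\circ=h^\circ\,([e]_k,r)$, where $r=\mathrm{st}(h)$ if $m_k(e)=k+1$, and $r=\bot$ otherwise. The relation read by the monitor contains $(\mathrm{st}(h),\mathrm{st}(he))$. So this move is enabled and the invariant is kept.

For $i\le k$, the map sends $\approx_i$-equivalent nodes to $\approx'_i$-equivalent nodes. Indeed, let $he\approx_ih'e'$. If $m_i(e)\le k$, apply induction for player $m_i(e)$. Otherwise $h=h'$, so the images of the prefixes and the revealed states coincide.

Hence we have defined a strategy. The states along each infinite branch form a thread of a sequence accepted by the monitor, so the strategy wins.

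**Direction ⇒.** Let $H$ be a winning strategy in $G$. We first rank its nodes. For an odd priority $c$, write $h\succ_ch'$ if $h'$ is a proper descendant of $h$ and the least priority on the path from $h$ to $h'$, excluding $h'$, is $c$. Since $H$ wins, $\succ_c$ is well founded. Let $\rho_c(h)$ be the ordinal rank of $h$ in this relation. Then

$$\Omega(\mathrm{st}(h))\ge c\ \Rightarrow\ \rho_c(he)\le\rho_c(h),\quad\text{with strict inequality if }\Omega(\mathrm{st}(h))=c.\tag{4}$$

We order the finite tuples $\rho(h)=(\rho_1(h),\rho_3(h),\dots)$ lexicographically.

We build a strategy in $G'$ level by level. Each node $g$ gets one *representative* $\mathrm{rep}(g,q)\in H$ with state $q$, for each $q\in R(\mathrm{st}(g))$. We maintain:

> **(I)** If $g\approx'_ig'$ with $i\le k$, then every representative of $g$ is $\approx_i$-equivalent to every representative of $g'$.

Start with $\mathrm{rep}(\varepsilon,q_0)=\varepsilon$. By (I) with $g'=g$, all representatives of $g$ agree on the actions $a_1,\dots,a_k$. At $g$ we play these actions, together with $\sigma(q)=\mathrm{act}_{k+1}(\mathrm{rep}(g,q))$.

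For an enabled move $(C,r)$, the *candidates* are the nodes $\mathrm{rep}(g,q)\,e$ with $q$ and $e$ as in the definition of $D$. Their states are exactly the states tracked after the move. For each such state, we keep a candidate with least $\rho$.

To check (I), let $g(C,r)\approx'_ig'(C',r')$ have representatives $he$ and $h'e'$. Then $e\sim_ie'$.

- If $m_i(e)\le k$, then (I) for $g$ and $g'$ gives $h\approx_{m_i(e)}h'$.
- If $m_i(e)=k+1$, then $g=g'$ and $r=r'\ne\bot$, so $h=h'=\mathrm{rep}(g,r)$.

In both cases $he\approx_ih'e'$. By (I), the chosen actions form a strategy.

Finally, take an infinite branch $g_0g_1\cdots$ and an infinite thread $q_0q_1\cdots$ of the relations read along it. Let $h_j=\mathrm{rep}(g_j,q_j)$. Some child $h_je$ was a candidate for $q_{j+1}$, so $\rho(h_{j+1})\le\rho(h_je)$.

Suppose that the least recurring priority $c$ of the thread is odd. By (4), the tuples $(\rho_1(h_j),\dots,\rho_c(h_j))$ eventually never increase, and they decrease infinitely often. This is impossible. So every thread is even, and the monitor accepts. ∎

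### Step D: Counting the exponentials

**Lemma 9 (Size).** Fix $n$. A game with $n$ players that satisfies items 2 and 3 of Lemma 6, with $\ell\geq 2$, can be solved in time $\exp_d(\ell^{O(1)})$.

*Proof.* Apply Step C repeatedly to get games $G_n,\dots,G_1$, keeping only reachable states. Let the *size* $\|q\|$ of a state be the maximum of its encoding length, its priority, and the encoding lengths of the last player's actions at $q$. By Lemma 7,

$$\|t\|\le\Big(\ell+\sum_{q\in R(t)}\|q\|\Big)^{O(1)}.\tag{5}$$

In particular, all initial states have size $\ell^{O(1)}$.

We claim that a state of $G_k$ entered by a move $e$ has size at most $\exp_{d-1-|\mathrm{Br}(e)|}(\ell^{O(1)})$. This holds for $k=n$.

For the induction step, let $t$ be entered in $G_k$ by $(C,r)$, and let $b=|\mathrm{Br}'(C,r)|$. Each $q\in R(t)$ is entered in $G_{k+1}$ by some $e\in C$. By (G2), the set $\mathrm{Br}(e)$ is the same for all $e\in C$. There are two cases.

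- **$k\notin\mathrm{Br}(e)$.** By (G3), $C=\{e\}$ and $m_k(e)=k+1$, so $r\neq\bot$. Hence $R(t)$ contains a single state. It was entered by a move with $|\mathrm{Br}(e)|=b$, and (5) increases its size only polynomially.
- **$k\in\mathrm{Br}(e)$.** Then $|\mathrm{Br}(e)|=b+1$. The states of $R(t)$ have size at most $z=\exp_{d-2-b}(\ell^{O(1)})$, so there are at most $2^{z+1}$ of them. By (5), $\|t\|\le\exp_{d-1-b}(\ell^{O(1)})$.

This proves the claim. Thus all states have size at most $\exp_{d-1}(\ell^{O(1)})$.

A removal multiplies the number of moves by at most $|Q|+1$. So every $G_k$ has $\exp_d(\ell^{O(1)})$ states, actions, and moves, and can be built within that time. A parity game of size $M$ with $c$ priorities can be solved in time $M^{O(c)}$ [17]. For $G_1$, this is $\exp_d(\ell^{O(1)})$. ∎

Lemmas 6, 8, and 9 give the following.

**Proposition 10.** Fix $n$. Given $\varphi$, a parity automaton for $A$ with $s$ states, and a layering of length $L$ and height at most $d$, realizability can be decided in time $\exp_{d+1}\big((|\varphi|+s+L)^{O(1)}\big)$.

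Together with Lemma 5, this proves Theorem 1.

## 6 Proof of Tightness

*Proof idea.* The least informed process writes the configurations of an alternating machine. To compare a cell with the same cell in the next configuration, the environment secretly starts a timer at a better informed process. That timer is a binary counter, which is checked in the same way by a shorter timer. Each process adds one exponential.

Fix a $(d+1)$-EXPTIME-complete language. By [6], it is accepted by a one-tape alternating machine $M$ in space $\exp_d(|x|^c)$, for some integer $c\ge1$. We assume that every computation halts, that every configuration has two successors numbered $0$ and $1$, and that halting configurations are their own successors. For an input word $x$, put

$$N_0=|x|^c+2,\qquad N_{j+1}=N_j2^{N_j}.$$

A configuration fits into $N_d$ cells.

Let $S_1\subsetneq\dots\subsetneq S_d$ witness the depth of $A$, and let $S_0=\emptyset$. For $j\in[d]$, choose $\pi_j\in S_{d-j+1}\setminus S_{d-j}$. We first use alphabets that depend on $M$ but not on $x$. Section 6.3 reduces them to two letters.

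### 6.1 The specification

Process $\pi_j$ has an input bit $\mathit{start}_j$ and writes *track* $j$. Process $\pi_1$ also has an input bit $\mathit{flag}$ and writes track $0$. Process $\pi_d$ also has an input bit $\mathit{choice}$.

Put $\mathit{start}_0=\mathit{start}_1$, and let $\tau_j$ be the first round in which $\mathit{start}_j$ holds. Every symbol of track $j$ has a marker bit $\#_j$. From $\tau_j$ on, the markers cut the track into *rows*, each starting with a marker.

Each track has *local rules*, which apply from $\tau_j$ on and include a marker at $\tau_j$. It also has a *vertical relation* $\Delta_j$ on symbols.

- **Counter tracks, $j<d$.** A symbol has a digit $b_j$ and a carry $c_j$. The digits of the first row are $0$. The carry is $1$ at a marker, and elsewhere it is the conjunction of the previous digit and carry. The relation $\Delta_j$ requires equal markers and $b'_j=b_j\oplus c_j$.
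- **Machine track, $j=d$.** A symbol has a cell content, which includes the machine state if the head is on this cell. It also has copies of the two neighbouring contents, with a border symbol at the row ends, and two bits $\mathit{own}$ and $\mathit{env}$.
  - The copies must be correct, and both bits must be constant in a row.
  - At a marker, $\mathit{env}$ equals $\mathit{choice}$.
  - The first row is the initial configuration on $x$, padded with blanks.
  - The rejecting state never occurs.
  - The relation $\Delta_d$ requires equal markers, and that the new content is that of the same cell in the successor configuration. The successor is selected by $\mathit{own}$ in existential states and by $\mathit{env}$ in universal states.

Track $j$ is *correct up to round $t_1$* if it satisfies the local rules and the following two conditions:

- **(R1)** if $\tau_j+N_j\le t_1$, it has no marker in rounds $\tau_j+1,\dots,\tau_j+N_j-1$;
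- **(R2)** if $\tau_j\le t$ and $t+N_j\le t_1$, its symbols at $t$ and $t+N_j$ are related by $\Delta_j$.

For $j<d$, let $\mathit{end}_j=b_j\wedge c_j\wedge\mathsf X\#_j$. A correct counter lists $0,1,2,\dots$ in rows of length $N_j$. Therefore:

> **(T)** If track $j<d$ is correct up to $\tau_j+N_{j+1}$, then the first round from $\tau_j$ on that satisfies $\mathit{end}_j$ is $\tau_j+N_{j+1}-1$.

The formula $\varphi_x$ is the conjunction of the following requirements.

- **(F1)** All started tracks satisfy their local rules. Track $0$, if started, is correct up to every round.
- **(F2)** For $j\ge1$: if $\tau_{j-1}=\tau_j$, then track $j$ has no marker after $\tau_j$, up to and including the first $\mathit{end}_{j-1}$ from $\tau_j$ on.
- **(F3)** For $j\ge2$: if $t=\tau_{j-1}\ge\tau_j$, and $t'$ is the first round from $t$ on with $\mathit{end}_{j-1}$, then the symbols of track $j$ at $t$ and $t'+1$ are related by $\Delta_j$.
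- **(F4)** If $t\ge\tau_1$, and the first $\mathit{flag}$ after $t$ is in round $t+N_1+1$, then the symbols of track $1$ at $t$ and $t+N_1$ are related by $\Delta_1$.

**Size of the formula.** Requirement (F1) has polynomial size, using up to $N_0$ nested $\mathsf X$ operators. Write $\langle\theta\rangle\psi$ for $\neg\theta\,\mathsf U\,(\theta\wedge\psi)$, which says that $\psi$ holds at the first $\theta$. With this operator and its dual, (F2) and (F3) have constant size.

For (F4), let $\theta=\mathsf X\mathit{flag}$ and $\eta=\neg\theta\wedge\neg\mathit{end}_0$. Consider the formula

$$\chi=\bigwedge_{i<N_0}\bigwedge_{a}\big(\mathsf X^ia\leftrightarrow\langle\theta\rangle\mathsf X^ia\big)\ \wedge\ \Big(\eta\ \mathsf U\ \big(\neg\theta\wedge\mathit{end}_0\wedge\mathsf X(\eta\,\mathsf U\,\theta)\big)\Big),$$

where $a$ ranges over the symbols of track $0$. Evaluate $\chi$ at $t\ge\tau_1$, and let $t'$ be the first round from $t$ on with $\theta$.

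On a correct track $0$, any $N_0$ consecutive symbols determine their position modulo $N_1$. Indeed, they show the offset in the row, the high digits of the current value, and the low digits of the next value. So the first part of $\chi$ says $t'\equiv t\pmod{N_1}$. The second part says that $\mathit{end}_0$ holds exactly once in $[t,t')$. Hence $\chi$ says $t'=t+N_1$.

Given (F1), we can thus express (F4) by requiring $\chi\to\bigvee_{(a,a')\in\Delta_1}(a\wedge\langle\theta\rangle a')$ from $\tau_1$ on.

### 6.2 Correctness

A *behaviour* maps input sequences to output sequences, so that the outputs up to any round depend only on the inputs up to that round. It is *local* if the outputs of each process depend only on its own inputs. It is *shielded on $[t_0,t_1]$* if, for each $j\ge2$, changing the inputs of $\pi_{j-1}$ from round $t_0$ on does not change the outputs of $\pi_j$ up to round $t_1$.

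**Lemma 11.**

1. If $M$ accepts $x$, then some local behaviour satisfies $\varphi_x$ on all inputs.
2. If $M$ rejects $x$, then there is $T$ such that no behaviour shielded on an interval $[t_0,t_0+T]$ satisfies $\varphi_x$ on all inputs.

*Proof.* For item 1, each process writes correct tracks from its start signal on. Process $\pi_d$ chooses $\mathit{own}$ so that all configurations are accepting in the alternating sense. Then (F1) and (F4) hold directly, and (F2) and (F3) hold by (T).

For item 2, let $K$ bound the length of the computations on $x$. Put $T=(K+1)N_d$ and $t_1=t_0+T$. Suppose that a behaviour shielded on $[t_0,t_1]$ satisfies $\varphi_x$ on all inputs.

Call an input sequence *$j$-quiet* if $t_0\le\tau_j<\infty$ and none of $\mathit{flag},\mathit{start}_1,\dots,\mathit{start}_{j-1}$ ever holds. We show by induction on $j\geq 1$ that, on every $j$-quiet input, track $j$ is correct up to $t_1$. The local rules hold by (F1).

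**Case $j=1$.** Track $0$ is correct, so (F2) and (T) give (R1). For (R2) at $t$, raise $\mathit{flag}$ in round $t+N_1+1$. The earlier outputs do not change, and (F4) applies.

**Case $j\ge2$.** Let $t\ge\tau_j$ and $t+N_j\le t_1$. Raise $\mathit{start}_{j-1}$ in round $t$. The new input is $(j-1)$-quiet. By induction and (T), the first $\mathit{end}_{j-1}$ from $t$ on is in round $t+N_j-1$.

In the new execution, (F3) gives (R2) at $t$. For $t=\tau_j$, (F2) gives (R1). By shielding, track $j$ is the same in both executions up to $t_1$. This completes the induction.

Now take $d$-quiet inputs with $\tau_d=t_0$. For any choice bits, rows $0,\dots,K$ of track $d$ form a computation of $M$. The configuration in each row is determined before that row starts. So we can set $\mathit{choice}$, row by row, to select a rejecting successor of each universal configuration. Both successors of a rejecting existential configuration are rejecting. Hence row $K$ contains the rejecting state, which contradicts (F1). ∎

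### 6.3 Binary alphabets

*Proof of Theorem 2.* In each alphabet $X_p$ and $Y_p$, read one letter as $1$ and the others as $0$. Fix $\kappa\geq1$ and surjections from $\{0,1\}^\kappa$ onto the alphabets of Section 6.1.

We simulate one round by a *frame* of $3\kappa+2$ rounds. The first $\kappa$ input bits of a process in the frame encode its simulated input. Its output in the frame must have the form

$$1\,1\,0^\kappa\,y_1\,0\,y_2\,0\cdots y_\kappa\,0,$$

where $y_1\cdots y_\kappa$ encodes the simulated output.

The pattern $11$ occurs exactly at frame starts. So a formula of constant size enforces this format for $\pi_1,\dots,\pi_d$, and a formula $\mathit{fr}$ of constant size identifies the frame starts. We translate $\varphi_x$ as follows:

- atoms are replaced by their decodings;
- $\mathsf X$ becomes $\mathsf X^{3\kappa+2}$;
- $\psi\,\mathsf U\,\psi'$ becomes $(\mathit{fr}\to\psi)\,\mathsf U\,(\mathit{fr}\wedge\psi')$.

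Let $\varphi'_x$ be this translation conjoined with the format formula. It is computable in polynomial time.

If $M$ accepts $x$, the processes run the local behaviour of Lemma 11, frame by frame. This realizes $\varphi'_x$ under every graph sequence.

Suppose that $M$ rejects $x$ and some algorithm realizes $\varphi_x'$. Take $T$ from Lemma 11. Choose a word of $A$ in which all $S_i$ are closed throughout some frames $t_0,\dots,t_0+T$. Fix an encoding of each simulated input, and fix all remaining input bits. On this word, the algorithm induces a behaviour that satisfies $\varphi_x$ on all inputs.

For $j\geq2$, the set $S_{d-j+1}$ contains $\pi_j$ but not $\pi_{j-1}$. While it is closed, the views of its members do not depend on the new inputs of $\pi_{j-1}$. So the behaviour is shielded on $[t_0,t_0+T]$, which contradicts Lemma 11. ∎

## 7 Applications

We start with an observation about acknowledgements.

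> **(A)** With acknowledgements, suppose that in every factor $w$ of length $L$ the sets $\mathrm{car}(\{p\},w)$ form a chain. Then there is a layering of length $L$.

Indeed, each view determines $w$. So we can take one separate branch per factor, labelled by its distinct carriers.

### Two processes

We use the following known characterizations for ω-regular $A$.

- In setting (Ack), $\mathrm{Synth}(A)$ is decidable iff the number of consecutive rounds without any delivery is bounded [1].
- In setting (LL), $\mathrm{Synth}(A)$ is decidable iff $\pi(A)$ is nowhere dense in $[0,1]$ [5, Theorem 1.2].

Here every finite word has a closed interval, starting with $[0,1]$ for the empty word, and its three one-letter extensions trisect that interval. The map $\pi$ sends an infinite word to the point common to the intervals of its prefixes.

*Proof of Theorem 3.* Let $A$ have a deterministic parity automaton with $s$ states. Keep the reachable states with a nonempty language. This gives a partial deterministic automaton for the prefixes of $A$. We construct a layering of length at most $s^2$.

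**Setting (Ack).** A factor of $s$ rounds without delivery would traverse a cycle of this automaton, and could be pumped. So every factor of length $s$ contains a delivery. Its receiver has carrier $P$, and (A) applies.

**Setting (LL).** If all extensions of some word were prefixes of $A$, then $\pi(A)$ would be dense in the interval of that word. So from every state of the partial automaton, some word of length at most $s$ has no run. Treating the start states one after another, and concatenating such words, gives a word $z$ of length $L\le s^2$ with no run from any state. Thus $z$ is not a factor.

The edges $\{v_1(w),v_2(w)\}$, for $w\in\Gamma^L$, are distinct and form a path. This is the iterated chromatic subdivision of an edge [5, 8]. The view $v_1(\rightarrow^L)$ is the only one with carrier $\{1\}$, and $v_2(\leftarrow^L)$ is the only one with carrier $\{2\}$. Each of them belongs to just one edge, so they are the two ends of the path. All other views have carrier $P$.

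Removing the edge of $z$ separates the two ends. For the part containing the end with carrier $\{p\}$, create a root labelled $\{p\}$ with one child labelled $P$. Map that end to the root, and the other views of the part to the child. The two views of any factor lie in the same part, so this is a layering.

**Complexity.** In both settings $A$ is layered. Its depth is $2$ exactly when some $\{p\}$ stays closed for arbitrarily long, and $1$ otherwise. Theorems 1 and 2 give the table.

The layerings above can be computed in exponential time and have height at most $2$. So Proposition 10 gives the 3EXPTIME bound when the automaton is part of the input. Hardness already holds for $A=\{\rightarrow^\omega\}$. ∎

### Many processes

*Proof of Theorem 4.* In a unilateral graph, the strongly connected components are linearly ordered by reachability. The closed sets are the unions of initial segments of this order, so they form a chain. Hence, if all graphs are unilateral, the depth of $\Gamma^\omega$ is the number $d$ in the statement.

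Suppose that the carriers of two processes in a word $w$ of length $2n$ are incomparable. Then they are incomparable for every suffix of $w$. Two incomparable sets cannot both be closed. So, reading $w$ backwards, every letter enlarges one of the two carriers. This can happen at most $2(n-1)$ times, a contradiction. By (A), the adversary is layered, and Theorems 1 and 2 apply.

Now let $\gamma\in\Gamma$ have processes $p$ and $q$ with no path in either direction. Let $\varphi$ refer only to the inputs and outputs of $p$ and $q$. Consider the specification "if the graph is always $\gamma$ and all other inputs always have a fixed value, then $\varphi$". It is realizable iff two non-communicating processes can realize $\varphi$. That problem is undecidable [14]. ∎

## 8 Conclusion

We determined the complexity of LTL synthesis for every layered ω-regular message adversary. This covers all decidable two-process cases of [1] and [5], and answers the complexity questions of both papers. The number of exponentials depends on how many nested groups can be cut off at the same time, which may be far smaller than the number of processes.

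For three or more processes, we proved that a layering is necessary for decidability only in the setting of Theorem 4. The lower bound needs neither a layering nor regularity.
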